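# Correcting strong scintillation in orbital angular momentum-based quantum key distribution using one beacon and adaptive optics without branch cuts

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive optics (AO) is the usual protection for quantum key distribution (QKD) with orbital angular momentum (OAM) states. Simulations show that it leaves an error floor and deteriorates in strong scintillation, where the beacon contains branch points. We first prove that one beacon suffices at any scintillation strength. When the code states share a ring-shaped profile and the beacon is the $l=0$ state, a matched receiver obeys closed-form bounds on its error rate and transmittance, and the error bound tends to zero as the ring is enlarged. For the five-dimensional, 1 km link simulated by Tao et al., it guarantees at most 0.7% and 9.7% errors where ideal phase conjugation gave 2.3% and 23.8%. Secondly, we show that four continuous mirrors, each with at most one wave of stroke, can apply a matched correction without phase unwrapping, at the cost of additional loss. Finally, we find the sharp penalty that branch cuts impose on a single continuous mirror. It is inversely proportional to the available slope, whereas the penalty of the new corrector falls at least quadratically.

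## 1. Introduction

Encoding in OAM lets a photon carry several bits and raises the error rate that QKD can tolerate [1–3]. In free space, turbulence couples the OAM states, and the standard remedy is to measure a bright beacon and conjugate its phase.

Fast AO has lowered the error rate in laboratory channels up to dimension eight [4,5], while outdoor correction has proved much harder [6]. Sorelli et al. [7] found numerically that ideal phase conjugation preserves Bell violations into strong scintillation for $d\le4$. They identified scintillation as the limit on AO and suggested that the mismatch between beacon and signal profiles causes the residual phase error. One can instead probe every mode separately [8] or estimate the transmission matrix [9], at the price of more measurements.

The closest work is that of Tao et al. [10], who simulated five-dimensional OAM-based QKD with a continuous mirror and phase unwrapping. In weak scintillation, the quantum bit error rate (QBER) fell from 41.9% to 11.1%, and to 2.3% with ideal phase conjugation, which they took as the upper limit for AO. In strong scintillation, branch cuts [11] defeated the continuous mirror, and ideal conjugation still left 23.8%. They proposed the minimization of cut length as a problem for further work.

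Here we go below that ideal benchmark, still with one beacon, and determine what cut minimization can achieve. The physical reason is that turbulence scrambles the phase completely long before it moves light sideways across a wide ring. Multiplication by $e^{il\phi}$ therefore nearly commutes with the channel, and each received state is close to the received beacon times $e^{il\phi}$.

Several ingredients are known. The near commutation is a form of isoplanatism or memory effect [12,13], and the benefit of conjugating to a plane inside the medium appears in [13]. Vortices with an $l$-independent ring were introduced in [14]. Classical receivers have used the conjugate field of a pilot [15], and two mirrors have been used to correct amplitude and phase [16]. Our interferometer is a spatial analogue of reset-free phase shifters [17]. Weighted cut lengths are used as unwrapping criteria [18,19], and our lower bound uses the minimal-connection duality of [20]. To our knowledge, the non-perturbative QKD guarantee, the cut-free corrector and the sharp cut penalty are new.

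Sec. 2 sets out the protocol and the channel, and Sec. 3 develops the averaging method and the receivers. Sec. 4 proves the results and treats aperture loss and time delay. Sec. 5 discusses their limits. All numbers attributed to our scheme are evaluations of proved bounds.

## 2. Physical model

### 2.1 Photonic source

Alice and Bob are a distance $Z$ apart and choose a reference plane $z_c$ on the path. Alice launches modes that, in vacuum, would have in this plane the form

$$f_l=g(r)\,h_l,\qquad h_l=e^{il\phi},\qquad l=-L,\dots,L,\qquad d=2L+1. \tag{1}$$

The radial profile $g$ is normalized and is the same for all $l$. These OAM eigenstates form the first basis. Their discrete Fourier transforms, the angular (ANG) states, form the second. The beacon is a bright pulse in the mode $f_0=g$, separated from the signal in time. We measure the size of the ring by

$$r_g=\Big(\int |g|^2\,r^{-5/3}\,d^2x\Big)^{-3/5}. \tag{2}$$

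### 2.2 Turbulent channel

As in [7,10], the path contains independent zero-mean Gaussian phase screens $\varphi_j$ at positions $z_j$, each representing a slab of thickness $\Delta z_j$. Their number $N$ is arbitrary. With wavenumber $k$, their structure functions are [21]

$$D_j(|x|)=4\pi k^2\Delta z_j\int\Phi_j(\kappa)(1-\cos\kappa\cdot x)\,d^2\kappa\le 2.92\,k^2C_{n,j}^2\Delta z_j\,|x|^{5/3}, \tag{3}$$

where $\Phi_j=0.033\,C_{n,j}^2(\kappa^2+\kappa_0^2)^{-11/6}e^{-\kappa^2/\kappa_m^2}$. Any inner and outer scales are allowed, including the pure Kolmogorov case.

Bob images the plane $z_c$ onto his corrector. Let $F(s)=\exp(is\nabla^2/2k)$ and $s_j=z_j-z_c$. The channel is then the unitary operator

$$U=V_N\cdots V_1,\qquad V_j=F(-s_j)\,e^{i\varphi_j}F(s_j). \tag{4}$$

We write $\psi_l=Uf_l$ for the received states and $b=Ug$ for the received beacon. Bob measures the complex field $b$, for example holographically; its global phase is irrelevant. Until Sec. 4.5, he collects the whole beam and acts without delay.

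### 2.3 Principle of OAM-based QKD

In one realization, the channel and the receiver act on the code as a $d\times d$ matrix $T$. Throughout, $\|\cdot\|$ denotes the $L^2$ norm of a field or the Hilbert–Schmidt norm of an operator. The QBER in an orthonormal basis $\{e_j\}$ and the mean transmittance are

$$Q(T)=\frac{\sum_{i\ne j}|\langle e_i,Te_j\rangle|^2}{\|T\|^2},\qquad \eta=\frac{\mathbb E\|T\|^2}{d}. \tag{5}$$

One may average $Q(T)$ over realizations, as in [10], or pool all detections by averaging its numerator and denominator separately. We write $Q$ for either average, since our bounds hold for both.

The Cauchy–Schwarz inequality gives

$$Q(T)\le1-\frac{|\operatorname{tr}T|^2}{d\|T\|^2}=\min_s\frac{\|sT-I\|^2}{d}.$$

The same argument applies to the pooled ratio, with expectations inserted. Hence, in every basis and for every constant $s$,

$$Q\le \mathbb E\|sT-I\|^2/d. \tag{6}$$

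If the QBER in both bases is at most $Q\le1-1/d$, the asymptotic key rate per sifted single-photon detection is at least [2,3]

$$r_{\min}=\log_2d+2\Big[Q\log_2\frac{Q}{d-1}+(1-Q)\log_2(1-Q)\Big]. \tag{7}$$

The correction precedes Bob's choice of basis, so its loss is basis independent. Tampering with the beacon is simply part of the channel that Alice and Bob test.

## 3. Analytical methods

### 3.1 Averaging over the phase screens

We need only the second moment of the field, which is exactly solvable at every turbulence strength [21]. We derive it in a convenient form.

Up to a constant phase, $F(s)e^{ip\cdot x}F(-s)$ is $e^{ip\cdot x}$ times a translation by $sp/k$. Conjugating this operator by $e^{i\varphi_j}$ multiplies it by $\exp\{i[\varphi_j(x-sp/k)-\varphi_j(x)]\}$, whose mean is the constant $\exp[-D_j(|sp|/k)/2]$. Averaging over one screen at a time yields

$$\mathbb E\,[U^\dagger e^{ip\cdot x}U]=\hat K(|p|)\,e^{ip\cdot x},\qquad \hat K(p)=\exp\Big[-\tfrac12\sum_jD_j(|s_j|p/k)\Big]\ge e^{-(\gamma p)^{5/3}}. \tag{8}$$

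The length $\gamma$ measures the sideways displacement of the light and is defined by

$$\gamma^{5/3}=1.46\,k^{1/3}\sum_jC_{n,j}^2\,\Delta z_j\,|z_j-z_c|^{5/3}. \tag{9}$$

Each spectrum $\Phi_j$ is a positive mixture of Gaussians $e^{-y\kappa^2}$, because

$$(\kappa^2+\kappa_0^2)^{-11/6}=\Gamma(11/6)^{-1}\int_0^\infty y^{5/6}e^{-y(\kappa^2+\kappa_0^2)}dy.$$

Moreover, $\int(1-\cos\kappa\cdot x)e^{-y\kappa^2}d^2\kappa=(\pi/y)(1-e^{-|x|^2/4y})$. Thus $-\ln\hat K(p)$ is a positive mixture of functions $1-e^{-y'p^2}$. Any such function of $p^2$ is the Laplace exponent of a nonnegative random variable $\xi$ [22], so

$$\hat K(p)=\mathbb E\,e^{-\xi p^2}. \tag{10}$$

Consequently $\hat K$ is the Fourier transform of a probability distribution $K$, a mixture of heat kernels. By Eq. (8), the integrable functions $\mathbb E[\overline{Uf}\,Uf']$ and $K*(\bar ff')$ have equal Fourier transforms. For every bounded function $h$ we therefore have

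$$\mathbb E\langle Uf,\,h\,Uf'\rangle=\langle f,(K*h)f'\rangle,\qquad K*h=\mathbb E\,e^{\xi\nabla^2}h. \tag{11}$$

### 3.2 Adaptive optics system

#### 3.2.1 Perturbed field correction

From the beacon, Bob forms a reference field $\rho$ with mean-square error

$$\delta=\mathbb E\|\rho-b\|^2. \tag{12}$$

He uses $h_l\rho$ as his estimate of $\psi_l$. Let $\Psi$ and $B_\rho$ be the operators from $\mathbb C^d$ to fields whose columns are $\psi_l$ and $h_l\rho$. Since $U$ is unitary, $\Psi^\dagger\Psi=I$. We consider two receivers.

The *converter receiver* uses a programmable mode converter [23,24]. Let $\mu\le1$ be the constant defined in Eq. (18) below. Bob computes $\mu B_\rho$, replaces all singular values above one by one, and calls the result $G$. He then applies $G^\dagger$, so that $T=G^\dagger\Psi$. This operation is passive: it consists of a $d$-mode sorter, $d$ attenuators and a $d$-port interferometer.

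The *mirror receiver* acts in a single plane. It applies a complex transmittance $c(x)$ and then a fixed sorter for the modes $a(r)h_l$, where $a=(\mathbb E|b|^2)^{1/2}$. Choosing $c=\Lambda\bar\rho/a$ with a constant $\Lambda>0$ gives $T=\Lambda B_\rho^\dagger\Psi$. To keep $|c|\le c_0<1$, Bob limits the bright speckles at a level $M\ge1$:

$$\rho=b\,\min(1,Ma/|b|),\qquad \Lambda=c_0/M. \tag{13}$$

The resulting error $\delta=\mathbb E\int(|b|-Ma)_+^2$ tends to zero as $M\to\infty$, by dominated convergence. It can be bounded through the power-weighted scintillation index of the beacon, $\sigma_I^2=\int a^2\operatorname{Var}(|b|^2/a^2)$. The maximum of $(y-M)/(y^2-1)$ over $y>M$ is $1/[2(M+\sqrt{M^2-1})]$, so

$$\delta\le\frac{\sigma_I^2}{4\,(M+\sqrt{M^2-1})^2}. \tag{14}$$

#### 3.2.2 Elimination of branch cuts

The required $c$ has vortices, and no continuous real phase can wind around a vortex. An interferometer avoids this obstruction, because it can send the light at a vortex core to its second port.

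Let $\mathsf H=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ describe a balanced beam splitter. Let $\mathsf P_\theta=\operatorname{diag}(e^{i\theta},1)$ describe a mirror with phase $\theta(x)$ in one arm. We use three such mirrors and a fourth at the output, all imaged onto one another:

$$\mathsf V=e^{-i(\alpha+\beta)}\,(\mathsf H\mathsf P_\alpha\mathsf H)\,\mathsf P_{2\beta}\,(\mathsf H\mathsf P_\alpha\mathsf H).$$

Its transmittance from the first input to the first output is

$$\mathsf V_{11}=e^{i\beta}\cos^2\tfrac\alpha2-e^{-i\beta}\sin^2\tfrac\alpha2=\cos\alpha\cos\beta+i\sin\beta. \tag{15}$$

Given any $c$ with $|c|<1$, put $u=u_1+iu_2=c/\sqrt{1-|c|^2}$ and set

$$\alpha=\operatorname{arccot}u_1\in(0,\pi),\qquad \beta=\arctan\frac{u_2}{\sqrt{1+u_1^2}}\in\Big(-\frac\pi2,\frac\pi2\Big). \tag{16}$$

Then $\sin\beta=u_2/\sqrt{1+|u|^2}$ and $\cos\alpha\cos\beta=u_1/\sqrt{1+|u|^2}$. Hence $\mathsf V_{11}=c$ exactly.

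The four mirror phases $\alpha$, $2\beta$, $\alpha$ and $-(\alpha+\beta)$ each span at most $2\pi$. They are smooth, single-valued functions of the local value of $c$, so no unwrapping is needed and no cut appears. Differentiation gives $|\nabla_u\alpha|\le1$ and $|\nabla_u\beta|^2\le(1+|u|^2)^{-1}$. Every mirror slope is therefore at most $2|\nabla u|$.

Since all the factors are unitary, mirror errors $e_1,\dots,e_4$ change $c$ by at most $\sum_i|e_i|$. Such fitting errors, like sensor noise, are included in $\delta$ by defining $\rho$ from the transmittance actually applied.

## 4. Results

### 4.1 Propagation of a single OAM state

**Lemma.** *The overlap $\mu_l=\mathbb E\langle h_lb,\psi_l\rangle$ is real, $\mu_0=1$, and for $l\neq0$*

$$\mu_l\ge\int|g|^2\exp\big[-(l^2+1)^{5/6}(\gamma/r)^{5/3}\big]\,d^2x. \tag{17}$$

*Proof.* Unitarity gives $\mu_0=1$. Let $l\ne0$. By rotation and reflection symmetry, $e^{t\nabla^2}h_l=m(r,t)h_l$ with $m$ real. This function satisfies $|m|\le1$, $m(r,0)=1$ for $r>0$, and

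$$\partial_tm=\mathcal Lm,\qquad \mathcal L=\partial_r^2+r^{-1}\partial_r-l^2r^{-2}.$$

Compare it with $\underline m=e^{-y}$, where $y=(l^2+1)t/r^2$. Direct differentiation gives

$$(\partial_t-\mathcal L)\underline m=-(2y-1)^2\,\underline m/r^2\le0.$$

The operator $\mathcal L$ annihilates $r^{\pm l}$. For $\epsilon>0$, the function $\underline m-m-\epsilon(r^{l}+r^{-l})$ is therefore a subsolution. It is negative at $t=0$, and for all $t$ when $r$ is sufficiently small or large. By the maximum principle it is nonpositive everywhere. Letting $\epsilon\to0$ gives $m\ge\underline m$.

Now apply Eq. (11) with $f=g$, $f'=gh_l$ and $h=\bar h_l$, and then Eq. (10):

$$\mu_l=\int|g|^2\,\mathbb E\,m(r,\xi)\ge\int|g|^2\,\mathbb E\,e^{-(l^2+1)\xi/r^2}=\int|g|^2\,\hat K\big(\sqrt{l^2+1}/r\big).$$

Eq. (8) completes the proof. ∎

Only the azimuthal gradient of the mode enters Eq. (17). Its radial gradient costs nothing, because the beacon shares it. We define

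$$A_d=\frac2d\sum_{l=1}^L(l^2+1)^{5/6},\qquad \chi=A_d\Big(\frac{\gamma}{r_g}\Big)^{5/3},\qquad \mu=e^{-\chi},\qquad q=1-\mu^2. \tag{18}$$

Jensen's inequality over $r$ and $l$ gives $d^{-1}\sum_l\mu_l\ge\mu$. Since $\psi_l$ and $h_lb$ are normalized,

$$\mathbb E\|\mu B_b-\Psi\|^2=\sum_l(1+\mu^2-2\mu\mu_l)\le d\,q. \tag{19}$$

### 4.2 Performance of OAM-based QKD

**Theorem 1.** *For any number, positions and strengths of the screens, the following bounds hold in both the OAM and ANG bases.*

*(a) The converter receiver with $\rho=b$ satisfies*

$$Q\le q,\qquad \eta\ge\big[1-\tfrac12(q+\sqrt q)\big]^2. \tag{20}$$

*(b) With any reference field, both receivers satisfy*

$$Q\le(\sqrt q+\sqrt\delta)^2. \tag{21}$$

*If $\sqrt\delta\le\mu$, the mirror receiver also satisfies $\eta\ge\Lambda^2(\mu-\sqrt\delta)^2$.*

*Proof.* Put $G_0=\mu B_\rho$. Eqs. (12) and (19) and the triangle inequality give

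$$\mathbb E\|G_0-\Psi\|^2\le d(\sqrt q+\sqrt\delta)^2.$$

For any operator $X$ with $d$ columns, $\Psi^\dagger\Psi=I$ implies

$$\|X^\dagger\Psi-I\|=\|(X-\Psi)^\dagger\Psi\|\le\|X-\Psi\|. \tag{22}$$

For the mirror receiver, $(\mu/\Lambda)T=G_0^\dagger\Psi$, so Eq. (21) follows from Eqs. (6) and (22).

For the converter, $G$ is the nearest point to $G_0$ in the convex set of contractions. Indeed, the singular value decomposition gives $\operatorname{Re}\operatorname{tr}[(G_0-G)^\dagger(X-G)]\le0$ for every contraction $X$. Taking $X=\Psi$ yields $\|G-\Psi\|\le\|G_0-\Psi\|$, and Eq. (21) follows again. The case $\delta=0$ is the first bound in Eq. (20).

For the transmittance we use $\eta\ge(\mathbb E\operatorname{Re}\operatorname{tr}T/d)^2$. The mirror receiver has

$$\mathbb E\operatorname{Re}\operatorname{tr}T/d=\frac\Lambda d\sum_l\mathbb E\operatorname{Re}\langle h_l\rho,\psi_l\rangle\ge\Lambda(\mu-\sqrt\delta),$$

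which proves its bound.

For the converter with $\rho=b$, let $\sigma$ be a uniformly chosen singular value of $B_b$. Then $\mathbb E\sigma^2=1$. Also $\bar\sigma=\mathbb E\sigma\ge\mu$, because the trace norm of $B_b$ is at least $\operatorname{Re}\operatorname{tr}B_b^\dagger\Psi$. Limiting the singular values lowers $\mathbb E\operatorname{Re}\operatorname{tr}T/d$ by at most

$$\mathbb E(\mu\sigma-1)_+\le\tfrac12\Big[\mu\bar\sigma-1+\sqrt{1+\mu^2-2\mu\bar\sigma}\Big]\le\tfrac12(\sqrt q-q).$$

The first step uses $y_+=(y+|y|)/2$ and the Cauchy–Schwarz inequality. The second holds because the bracket is nonincreasing for $\bar\sigma\ge\mu$. Without the limit, the quantity is at least $\mu^2=1-q$. Hence $\mathbb E\operatorname{Re}\operatorname{tr}T/d\ge1-(q+\sqrt q)/2$. ∎

### 4.3 Under arbitrary turbulence strengths

Consider a uniform path, with screens at the slab centers and $z_c=Z/2$. By convexity, the sum in Eq. (9) is at most the corresponding integral. In terms of the Rytov variance $\sigma_R^2=1.23\,C_n^2k^{7/6}Z^{11/6}$,

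$$\gamma^{5/3}\le0.1725\,k^{1/3}C_n^2Z^{8/3},\qquad q\le2\chi\le0.281\,A_d\,\sigma_R^2\Big(\frac{Z}{kr_g^2}\Big)^{5/6}. \tag{23}$$

There is thus no threshold in $\sigma_R^2$ and no error floor. For every turbulence strength and dimension, enlarging the ring drives the converter receiver to $Q\to0$, $\eta\to1$ and $r_{\min}\to\log_2d$. The mirror receiver also reaches $Q\to0$ if $M$ is raised.

For $d=5$, we have $A_5=2.242$, and Eq. (7) is positive for $Q\le20.9\%$. The converter receiver is therefore guaranteed a key whenever

$$\sigma_R^2\le0.37\,(kr_g^2/Z)^{5/6}. \tag{24}$$

We now take the link of [10], with $Z=1$ km, $\lambda=632$ nm and $w_0=3$ cm. We choose $g\propto r^4e^{-r^2/w_0^2}$, the profile of the $l=\pm4$ modes in its spaced five-dimensional code. Then

$$r_g^{-5/3}=(2/w_0^2)^{5/6}\,\Gamma(25/6)/24,$$

so $r_g=4.29$ cm and $\chi\le1.584\times10^{12}\,C_n^2$ in SI units. Table 1 gives the resulting guarantees.

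**Table 1.** Simulated results of [10] and bounds from Theorem 1(a), for $d=5$. Parentheses denote mode spacing 2. A dash means that [10] quotes no number in its text.

| $C_n^2$ (m$^{-2/3}$) | $2.2\times10^{-15}$ | $1.01\times10^{-14}$ | $3.22\times10^{-14}$ |
|---|---|---|---|
| No AO [10] | 41.9% (33.1%) | no key | 69.0% |
| AO with unwrapping [10] | 11.1% (6.9%) | – | – |
| Ideal phase conjugation [10] | 2.3% (0.9%) | 1.04 bits | 23.8% |
| This work, $Q\le$ | 0.70% | 3.2% | 9.7% |
| This work, $r_{\min}\ge$ | 2.17 bits | 1.79 bits | 1.01 bits |
| This work, $\eta\ge$ | 0.91 | 0.80 | 0.63 |

The Rytov variances quoted in [10] correspond to 532 nm. Using that wavelength raises $\chi$ by 6% and changes no conclusion.

The receiver in [10] sums over radial modes, whereas ours accepts one mode per symbol and so turns some errors into loss. The advantage survives when this loss is counted. The products $\eta\,r_{\min}$ are at least 1.97, 1.43 and 0.63 bits per launched photon, before sifting. Ideal phase conjugation yields 1.91 bits, 1.04 bits and no key per *detected* photon, where the first and last values come from Eq. (7).

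Eq. (24) guarantees a key for this beam up to $\sigma_R^2=4.1$. With a ring four times larger, the guarantee extends to $\sigma_R^2=41$.

For the mirror receiver, the required $M$ depends on the intensity statistics of the beacon, which Bob can measure. Two examples at the strongest turbulence in Table 1 show the trade-off.

- If $\sigma_I^2\le2$, then $M=4$ gives $Q\le16.2\%$ and $\eta\ge0.046\,c_0^2$.
- If the amplitude is Rayleigh distributed, then $\delta=e^{-M^2}-\sqrt\pi M\operatorname{erfc}M$. In this case $M=2$ gives $Q\le12.5\%$ and $\eta\ge0.20\,c_0^2$.

Both error rates permit a key, and both are obtained with continuous mirrors.

### 4.4 Under limited mirror slope

We next ask how much an optimal placement of cuts could help a single mirror. Fix one beacon field $b$, continuously differentiable on a closed disc $\Omega$. Assume that it has finitely many zeros $x_j$, all interior and nondegenerate, with charges $n_j=\pm1$. Let $a$ be continuous and positive on $\Omega$.

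Relative to ideal phase conjugation, a corrector $c$ loses the coupled amplitude

$$\mathcal E(c)=\int_\Omega a|b|-\Big|\int_\Omega a\,c\,b\Big|.$$

A system of cuts joins each zero to one of opposite charge or to the boundary. Let $\ell_{\rm cut}$ be the infimum of $\int a|b|\,ds$ over such systems. It is positive whenever a zero is present.

**Theorem 2.** *Let every mirror phase have slope at most $S$. For one continuous mirror, as $S\to\infty$,*

$$\inf_{|\nabla\theta|\le S}\mathcal E(e^{i\theta})=\frac{2\pi\,\ell_{\rm cut}}{S}+o(1/S). \tag{25}$$

*For every $S$, the corrector of Sec. 3.2.2 achieves*

$$\mathcal E\le\frac{2\sup|\nabla b|^2}{S^2}\int_\Omega\frac{a}{|b|}<\infty. \tag{26}$$

*Proof.* **Lower bound in Eq. (25).** Write $w=a|b|$ and $\Theta=\theta+\arg b$. After adding a constant to $\theta$, we have $\mathcal E=\int w(1-\cos\Theta)$.

The vector field $\omega=\nabla\theta+\nabla\arg b$ is integrable and has distributional curl $2\pi\sum_jn_j\delta_{x_j}$. The field $\omega\cos\Theta$ is the gradient of the single-valued function $\sin\Theta$. Hence $(1-\cos\Theta)\omega$ has the same curl as $\omega$.

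Kantorovich–Rubinstein duality states that the least cost of matching unit charges equals the maximum of $\sum_jn_j\zeta(x_j)$ over 1-Lipschitz functions $\zeta$ [20,25]. We apply it to the line element $w\,ds$, with $\partial\Omega$ collapsed to one point that absorbs the net charge. This gives a function with $\zeta=0$ on $\partial\Omega$, $|\nabla\zeta|\le w$ and $\sum_jn_j\zeta(x_j)=\ell_{\rm cut}$. Integrating the curl against $\zeta$, and using $|\omega|\le S+|\nabla b|/|b|$, we obtain

$$2\pi\ell_{\rm cut}\le\int w(1-\cos\Theta)|\omega|\le S\mathcal E+\int a|\nabla b|(1-\cos\Theta).$$

The region $|\nabla b|\le\sqrt S\,|b|$ contributes at most $\sqrt S\,\mathcal E$ to the last integral. Its complement has area $O(1/S)$, because the zeros are nondegenerate, and the integrand is bounded there. Therefore

$$\mathcal E\ge\frac{2\pi\ell_{\rm cut}-O(1/S)}{S+\sqrt S},$$

uniformly in $\theta$.

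**Upper bound in Eq. (25).** Choose polygonal cuts in general position, with weighted length at most $\ell_{\rm cut}+\epsilon$. Let $\vartheta$ be the corresponding bounded branch of $\arg b$, which jumps by $2\pi$ across each cut. Define

$$\theta(x)=-\inf_{x'\in\Omega}\big[\vartheta(x')+S|x-x'|\big].$$

Its slope is at most $S$. Only points with $|x-x'|\le C/S$ affect the infimum, where $C$ is the oscillation of $\vartheta$.

Remove discs of radius $S^{-3/4}$ around the ends, corners and crossings of the cuts. They contribute $O(S^{-3/2})$ to $\mathcal E$. Elsewhere $|\nabla\vartheta|=O(S^{3/4})$ off the cuts, so $\theta+\vartheta=0$ beyond distance $C/S$ from them.

At a distance $y\le C/S$ from a cut, $\theta+\vartheta$ equals $(2\pi-Sy)_+$ on the side where $\vartheta$ is larger and zero on the other side, up to $O(S^{-1/4})$. Since $\int_0^{2\pi/S}(1-\cos Sy)\,dy=2\pi/S$, we get $\mathcal E\le2\pi(\ell_{\rm cut}+\epsilon)/S+o(1/S)$. Finally, let $\epsilon\to0$.

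**Eq. (26).** In Eq. (16), take $u=\nu\bar b$ with $\nu=S/(2\sup|\nabla b|)$. All mirror slopes are then at most $S$, and $cb=\nu|b|^2/\sqrt{1+\nu^2|b|^2}$ is nonnegative. The inequality $1-(1+y)^{-1/2}\le y/2$, with $y=(\nu|b|)^{-2}$, gives

$$\mathcal E\le\frac1{2\nu^2}\int_\Omega\frac a{|b|}.$$

The integral converges because the zeros are nondegenerate. ∎

This answers the question raised in [10], to leading order in the mirror slope. Minimizing the *amplitude-weighted* cut length is optimal for a single continuous mirror, but no unwrapping algorithm removes the $1/S$ penalty. The interferometric corrector removes it.

### 4.5 Realistic considerations

#### 4.5.1 Loss

Let $\Pi$ be the projector onto light that enters a telescope of radius $R$, and let $p_{\rm out}=\mathbb E\|(1-\Pi)\Psi\|^2/d$. In Eq. (22), $X$ is replaced by $\Pi X$. Since $\|\Pi X-\Psi\|^2\le\|X-\Psi\|^2+\|(1-\Pi)\Psi\|^2$, we obtain

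$$Q\le(\sqrt q+\sqrt\delta)^2+p_{\rm out}, \tag{27}$$

where $\delta$ now includes the beacon light that misses the telescope.

These losses can be bounded explicitly. Let $\gamma_Z$, $K$ and $\xi$ refer to the choice $z_c=Z$. By Eq. (11), the mean intensity at the telescope is the vacuum intensity convolved with $K$. Using $e^{-1/t}+e^{-t}\le1$ for $t>0$, the mass of $K$ outside radius $y$ is

$$\mathbb E\,e^{-y^2/4\xi}\le1-\hat K(2/y)\le(2\gamma_Z/y)^{5/3}.$$

Each mode therefore loses at most $(2\gamma_Z/y)^{5/3}$ plus its vacuum power outside radius $R-y$, for any $0<y<R$.

#### 4.5.2 Time delay

Suppose that screen $j$ drifts with speed $v_j\le v$ and that the beacon is measured a time $\tau$ too early. Averaging one screen at a time, as in Sec. 3.1, gives

$$\mathbb E\langle b(t-\tau),b(t)\rangle=s_\tau=\exp\Big[-\tfrac12\sum_jD_j(v_j\tau)\Big].$$

The reference $\rho=s_\tau b(t-\tau)$ then has

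$$\delta=1-s_\tau^2\le7\,(v\tau/r_0)^{5/3}, \tag{28}$$

where $r_0=(0.423\,k^2\sum_jC_{n,j}^2\Delta z_j)^{-3/5}$. Errors from different causes combine through the triangle inequality for $\sqrt\delta$.

For the first column of Table 1, a 10 m/s wind and a 0.1 ms delay give $Q\le2.7\%$ with the converter receiver. The estimate is conservative, and it gives no guarantee for that wind at the 200 Hz bandwidth considered in [10].

## 5. Discussion and conclusion

We have shown that ideal phase conjugation is not the limit of single-beacon correction for OAM-based QKD. With a common radial profile, the error bound depends only on the dimension and on the ratio of the sideways displacement $\gamma$ to the ring radius. It holds at every scintillation strength and needs no assumption about speckle statistics. Branch cuts impose a sharp first-order penalty on a single continuous mirror, and a four-mirror interferometer avoids them.

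The results have limits.

- Table 1 assumes full collection, perfect sensing, no delay and a programmable converter. Eqs. (21), (27) and (28) quantify departures from these conditions.
- The mirror receiver pays additional loss, and a numerical guarantee for it requires the measured intensity statistics of the beacon.
- Theorem 2 concerns the coupled amplitude of continuous mirrors. It does not apply to segmented devices, and it is not a lower bound on the QBER.
- Schemes that probe every mode [8] can in principle reach zero crosstalk. We have not shown that Eq. (20) is optimal among single-beacon schemes.

A bound on the fourth moment of the field could show how much of the residual field error falls outside the code, where it causes only loss. This would tighten the estimates for the mirror receiver and for time delay.

## References

1. M. Mirhosseini et al., New J. Phys. **17**, 033033 (2015).
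2. N. J. Cerf, M. Bourennane, A. Karlsson, and N. Gisin, Phys. Rev. Lett. **88**, 127902 (2002).
3. L. Sheridan and V. Scarani, Phys. Rev. A **82**, 030301 (2010).
4. L. Scarfe et al., "Fast adaptive optics for high-dimensional quantum communications in turbulent channels," arXiv:2311.13041.
5. R. Abolhassani et al., "Investigating the performance of adaptive optics on different bases of spatial modes in turbulent channels," arXiv:2508.21015.
6. J. Zhao et al., "Performance of real-time adaptive optics compensation in a turbulent channel with high-dimensional spatial-mode encoding," arXiv:2002.08884.
7. G. Sorelli, N. Leonhard, V. N. Shatokhin, C. Reinlein, and A. Buchleitner, "Entanglement protection of high-dimensional states by adaptive optics," arXiv:1810.04044.
8. Y. Zhou et al., "Multiprobe time reversal for high-fidelity vortex-mode-division multiplexing over a turbulent free-space link," arXiv:2010.00128.
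9. C. Peters et al., "Real-time estimation of the transmission matrix of an atmospheric channel," arXiv:2608.17696.
10. Z. Tao, Y. Ren, A. Abdukirim, S. Liu, and R. Rao, "Mitigating the effect of atmospheric turbulence on orbital angular momentum-based quantum key distribution using real-time adaptive optics with phase unwrapping," arXiv:2102.01403.
11. D. L. Fried, J. Opt. Soc. Am. A **15**, 2759 (1998).
12. D. L. Fried, J. Opt. Soc. Am. **72**, 52 (1982).
13. G. Osnabrugge et al., "The generalized optical memory effect," arXiv:1705.01373.
14. A. S. Ostrovsky, C. Rickenstorff-Parrao, and V. Arrizón, Opt. Lett. **38**, 534 (2013).
15. R. Zhang et al., "Turbulence-resilient coherent free-space optical communications using automatic power-efficient pilot-assisted optoelectronic beam mixing of many modes," arXiv:2101.09967.
16. M. C. Roggemann and D. J. Lee, Appl. Opt. **37**, 4577 (1998).
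17. C. K. Madsen, J. Lightwave Technol. **24**, 2760 (2006).
18. T. J. Flynn, J. Opt. Soc. Am. A **14**, 2692 (1997).
19. T. M. Venema and J. D. Schmidt, Opt. Express **16**, 6985 (2008).
20. H. Brezis, J.-M. Coron, and E. H. Lieb, Commun. Math. Phys. **107**, 649 (1986).
21. L. C. Andrews and R. L. Phillips, *Laser Beam Propagation through Random Media*, 2nd ed. (SPIE, 2005).
22. R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012).
23. J.-F. Morizur et al., J. Opt. Soc. Am. A **27**, 2524 (2010).
24. D. A. B. Miller, Photon. Res. **1**, 1 (2013).
25. C. Villani, *Topics in Optimal Transportation* (AMS, 2003).
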